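\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{Pro}{Proposition}
\newtheorem{Thm}{Theorem}
\begin{document}

\title[Quantum peakons with cubic nonlinearity]{Quantum integrability and exact scattering of peakons with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantise the non-canonical Poisson bracket that Hone and Wang found for the peakons of Novikov's equation, and solve the resulting $N$-body problem for every $N$ and $0<\hbar<\pi$. The classical integrals have explicit deformations which are strongly commuting self-adjoint operators, with simple, absolutely continuous joint spectrum. They are diagonalised by an infinite product of quantum dilogarithms. The scattering is asymptotically complete, and the $S$-matrix is a product of two-body amplitudes, which we compute in closed form. Lastly, the quantum peakons of the Degasperis-Procesi equation are shown to be unitarily equivalent to those of Novikov's equation.
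\end{abstract}

\maketitle

\section{Introduction}

Novikov's equation \cite{nov},
\beq\label{vn}
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx},
\eeq
is an integrable relative of the Camassa-Holm equation \cite{ch} whose nonlinearity is cubic. Hone and Wang \cite{hw} discovered that it has peakon solutions $u=\sum_{j=1}^Np_je^{-|x-q_j|}$. With $E_{jk}=e^{-|q_j-q_k|}$, they showed that the peakons move according to the Hamiltonian $h=\frac12\sum_{j,k}p_jp_kE_{jk}$ and the Poisson bracket
\beq\label{pb}
\begin{array}{l}
\{q_j,q_k\}=\sgn(q_j-q_k)(1-E_{jk}^2),\qquad \{q_j,p_k\}=E_{jk}^2\,p_k,\\
\{p_j,p_k\}=\sgn(q_j-q_k)E_{jk}^2\,p_jp_k .
\end{array}
\eeq
We are concerned here with the quantum mechanics of this system, on the pure peakon phase space where $q_1<\ldots<q_N$ and all $p_j>0$.

The classical theory is by now well understood. Hone and Wang integrated the case $N=2$ and conjectured Liouville integrability for all $N$. The conjecture was proved by Hone, Lundmark and Szmigielski \cite{hls}, who also solved the equations of motion. Their commuting integrals $H_1=2h,H_2,\ldots,H_N$ are given by
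\beq\label{hlsdet}
\det({\bf I}+z{\bf TPEP})=1+\sum_{r=1}^NH_rz^r,
\eeq
where ${\bf T}_{jk}=1+\sgn(j-k)$, ${\bf P}=\mathrm{diag}(p_j)$ and ${\bf E}=(E_{jk})$. Avan, Frappat and Ragoucy \cite{afr} later found a quadratic $r$-matrix structure for this Lax matrix, and Chang and Szmigielski \cite{cs} treated a two-component extension. Chang \cite{chang} obtained further explicit formulae for the integrals, from a bijection between the pure peakon trajectories of (\ref{vn}) and those of the Degasperis-Procesi equation.

Camassa-Holm peakons are closely tied to the open Toda lattice \cite{rb}, and the quantum theory of that lattice is complete even after $q$-deformation \cite{kls,ss}. To our knowledge there has been no quantum theory of Novikov or Degasperis-Procesi peakons. One difficulty is that the positions do not commute in (\ref{pb}), so they cannot serve as the arguments of a wave function. Another is that the underlying spectral problem has third order, so the constructions made for the Toda lattice do not apply directly.

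We show below that both the integrability and the solvability of the Hone-Wang system survive quantisation, for every $N$. We first find coordinates in which (\ref{pb}) is constant, and use them to define quantum operators $H_r$. Next we construct a unitary discrete time evolution that preserves these operators. Its scattering theory shows that the $H_r$ commute and diagonalises them (Theorem \ref{spec}), and the classical involutivity follows at first order in $\hbar$. We then compute the $N$-body $S$-matrix (Theorem \ref{smat}), and end by transferring the results to the Degasperis-Procesi equation (Theorem \ref{dpthm}). Throughout, $N\geq2$ and $0<\hbar<\pi$.

\section{Logarithmic coordinates and quantum Hamiltonians}

Put $y_j=e^{2q_j}$ and $y_0=0$. The formulae
$$
e^{\si_j}=y_j-y_{j-1},\qquad e^{\tau_j}=p_je^{-q_j}
$$
identify the phase space with $\R^{2N}$. For $j\leq k$ the bracket (\ref{pb}) gives $\{y_j,y_k\}=-4y_j(y_k-y_j)$, $\{y_j,\tau_k\}=2y_j$ and $\{y_k,\tau_j\}=4y_j-2y_k$. Taking differences, and computing $\{\tau_j,\tau_k\}$ directly, we obtain
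\beq\label{const}
\{\si_j,\si_k\}=4\,\sgn(j-k),\quad \{\si_j,\tau_k\}=2\epsilon_{jk},\quad \{\tau_j,\tau_k\}=\sgn(j-k),
\eeq
where $\epsilon_{jk}=1$ for $j\leq k$ and $\epsilon_{jk}=-1$ for $j>k$.

Since $({\bf PEP})_{jk}=e^{\tau_j+\tau_k}\sum_{i\leq\min(j,k)}e^{\si_i}$, the determinant (\ref{hlsdet}) is equal to $\det({\bf I}+z\,\mathrm{diag}(e^{\si_i}){\bf M})$ with ${\bf M}_{il}=\sum_{j\geq i,\,k\geq l}{\bf T}_{jk}e^{\tau_j+\tau_k}$. In terms of $B_i=\sum_{j\geq i}e^{\tau_j}$, this entry is $B_l^2$ for $i\leq l$ and $B_l^2-(B_l-B_i)^2$ for $i>l$. A principal minor of ${\bf M}$ is evaluated by subtracting its first row from the others, and the result is
\beq\label{hcl}
H_r=\sum_{i_1<\ldots<i_r}\ \prod_{a=1}^re^{\si_{i_a}}\Big(\sum_{i_a\leq j<i_{a+1}}e^{\tau_j}\Big)^2,\qquad i_{r+1}=N+1
\eeq
(compare \cite{chang}).

The constant bracket (\ref{const}) has an obvious quantisation. Commutation relations will always be meant in the exponentiated (Weyl) form, so that real linear combinations $\xi$ of the generators are self-adjoint and the Stone-von Neumann theorem applies. Each $e^\xi$ is then a positive self-adjoint operator, and in the Schr\"odinger representation the span of the Gaussians is a core for it. For positive operators we write $A\dotplus B$ for the form sum, whose form domain is the intersection of the two form domains. This operation is commutative and associative, and it commutes with unitary conjugation.

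By a {\it chain of type} $(\ga,w)$ we mean a family $X=(\si_j,\tau_j)$ of self-adjoint operators satisfying
\beq\label{chain}
\begin{array}{l}
[\si_j,\si_k]=\rmi\ga\,\sgn(j-k),\qquad [\si_j,\tau_k]=\frac{\rmi}{2}w\ga\,\epsilon_{jk},\\[2pt]
{[\tau_j,\tau_k]}=\frac{\rmi}{4}w^2\ga\,\sgn(j-k).
\end{array}
\eeq
Only the types $(4\hbar,1)$ and $(\hbar,4)$ will occur. The first is the quantisation of (\ref{const}). It is realised irreducibly on $L^2(\R^N,\rmd\ka)$ by
\beq\label{rep}
\si_j=4\theta_j-\frac12\sum_k\sgn(j-k)\ka_k,\quad \tau_j=\frac{\ka_j-\si_j}{2},\quad \theta_j=\rmi\hbar\frac{\partial}{\partial\ka_j}.
\eeq
For well separated classical peakons, $e^{\ka_j}$ is the speed of the $j$th one and $\si_j/2$ is its position.

Let $\varepsilon(j,j)=1$, and $\varepsilon(j,k)=2\cos(\hbar/2)$ for $j<k$. For a chain of type $(4\hbar,1)$ we define the quantum Hamiltonians as the form sums
\beq\label{H}
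H_r(X)=\sum_{i_a\leq j_a\leq k_a<i_{a+1}}\ \prod_{a=1}^r\varepsilon(j_a,k_a)\ \exp\sum_{a=1}^r(\si_{i_a}+\tau_{j_a}+\tau_{k_a}),
\eeq
with all $3r$ indices in $\{1,\ldots,N\}$. The coefficients are positive because $\hbar<\pi$, so these operators are positive and self-adjoint, and the formula reduces to (\ref{hcl}) at $\hbar=0$. For a chain of type $(\hbar,4)$ we similarly put
\beq\label{Ht}
\tilde H_r(X)=\sum_{j_a\leq k_a\leq i_a<j_{a+1}}\ \prod_{a=1}^r\varepsilon(j_a,k_a)\ \exp\sum_{a=1}^r(\si_{j_a}+\si_{k_a}+\tau_{i_a}).
\eeq
From now on $H_r$ without an argument, and $h=H_1/2$, refer to the chain (\ref{rep}).

\section{Duality transformation and discrete time evolution}

Our main tool is the function
\beq\label{dilog}
\begin{array}{l}
\displaystyle\Phi_\ga(x)=\exp\Big(-\frac{\rmi}{\ga}\int_{-\infty}^xf_\ga(s)\,\rmd s\Big),\\[8pt]
\displaystyle f_\ga(x)=\frac{\pi}{2\ga}\int_\R\frac{\log(1+e^{x-s})}{\cosh^2(\pi s/\ga)}\,\rmd s .
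\end{array}
\eeq
It is the reciprocal of Faddeev's quantum dilogarithm $e_b(x/2\pi b)$ with $\ga=2\pi b^2$, and we use the following standard facts (see \cite{fkv}). The function $\Phi_\ga$ is meromorphic, with zeros at $\rmi(\pi+\ga/2+2\pi n+\ga n')$ for integers $n,n'\geq0$ and poles at the negatives of these points, the first zero and pole being simple. It satisfies
\beq\label{feq}
\Phi_\ga(x+\rmi\ga/2)=(1+e^x)\Phi_\ga(x-\rmi\ga/2),\qquad \Phi_\ga(x)\overline{\Phi_\ga(\bar x)}=1 .
\eeq
Uniformly in horizontal strips, $\Phi_\ga(x+\rmi y)$ tends to $1$ exponentially fast as $x\to-\infty$, and $|\Phi_\ga(x+\rmi y)|\sim e^{xy/\ga}$ as $x\to+\infty$.

We also need two inequalities on the real line. Jensen's inequality gives $f_\ga(x)\geq\log(1+e^x)$. Moreover $f_\ga$ is increasing, and it is log-concave, being a convolution of log-concave functions. Hence $f_\ga'/f_\ga\geq c>0$ for $x\leq0$, so that $c\int_{-\infty}^xf_\ga\leq f_\ga(x)\leq f_\ga(0)e^{cx}$ there. It follows that
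\beq\label{ineq}
(1+e^{-x})^{-1}\leq f_\ga(x),\qquad |\Phi_\ga(x)-1|\leq C\min\big(f_\ga(x),e^{cx}\big).
\eeq

Suppose that $[x,\xi]=-\rmi m\ga$, where $m=1$, or $m=2$ and $\ga<\pi$. We may take $\xi=\rmi m\ga\,\rmd/\rmd x$. By the Paley-Wiener theorem the form domain of $e^\xi$ is the Hardy space of the strip $0<y<m\ga/2$, and the form is $\int|\psi(x+\rmi m\ga/2)|^2\rmd x$. Now $\xi+kx=G_k^*\xi G_k$ with $G_k=\exp(-\rmi kx^2/2m\ga)$, and $|G_k(x+\rmi y)|=e^{kxy/m\ga}$. On the closed strip $|\Phi_\ga|$ is bounded above and below by constant multiples of $\sum_{k=0}^m|G_k|$. Therefore $\Phi_\ga\psi$ lies in the Hardy space if and only if $G_0\psi,\ldots,G_m\psi$ all do. On the upper edge of the strip $|G_k|^2=e^{kx}$, while by (\ref{feq}) $|\Phi_\ga|^2$ equals $1+e^x$ for $m=1$ and $1+2\cos(\ga/2)e^x+e^{2x}$ for $m=2$. This proves the identities
\beq\label{mut}
\Phi_\ga(x)^*e^\xi\,\Phi_\ga(x)=\left\{\begin{array}{ll}
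e^\xi\dotplus e^{\xi+x},&m=1,\\
e^\xi\dotplus2\cos(\ga/2)e^{\xi+x}\dotplus e^{\xi+2x},\ &m=2,
\end{array}\right.
\eeq
between self-adjoint operators. By complex conjugation, they hold with $\Phi_\ga$ and $\Phi_\ga^*$ interchanged when $[x,\xi]=\rmi m\ga$. These are form versions of Woronowicz's addition formula \cite{wor} and of the quantum mutations of Fock and Goncharov \cite{fg}.

Let $X$ be a chain of type $(\ga,w)$ and put $x_j=\si_j-\si_{j+1}$. The only generators that fail to commute with $x_j$ are those in
\beq\label{xcom}
[x_j,\si_j]=[x_j,\si_{j+1}]=-\rmi\ga,\qquad[x_j,\tau_j]=\rmi w\ga .
\eeq
From (\ref{chain}) one checks that $LX=(\tau_j+w\si_j,-\si_j)$ is a chain of type $(w^2\ga/4,4/w)$, so $L$ exchanges our two types. We define the {\it dual chain} $X'=(\si_j',\tau_j')$ by
$$
X'=V(X)^*(LX)V(X),\qquad V(X)=\Phi_\ga(x_{N-1})\cdots\Phi_\ga(x_1).
$$
Write $e^{\eta_j}=e^{\si_1}\dotplus\cdots\dotplus e^{\si_j}$. By (\ref{mut}), conjugation by $\Phi_\ga(x_{j-1})\cdots\Phi_\ga(x_1)$ takes $\si_j$ to $\eta_j$, and it fixes $\tau_j$. The other factors of $V(X)$ commute with $\tau_j+w\si_j$. They also take $e^{-\si_j}\dotplus\cdots\dotplus e^{-\si_N}$ to $e^{-\si_j}$, one term at a time, because $\Phi_\ga(x_k)^*(e^{-\si_k}\dotplus e^{-\si_{k+1}})\Phi_\ga(x_k)=e^{-\si_k}$. Thus
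\beq\label{dual}
\si_j'=\tau_j+w\eta_j,\qquad e^{\tau_j'}\dotplus\cdots\dotplus e^{\tau_N'}=e^{-\eta_j}.
\eeq
For commuting variables this is a discrete geometric Pitman transform (cf.\ \cite{bbo}). In the case (\ref{rep}), the quantum positions and amplitudes of the peakons are $q_j=\eta_j/2$ and $p_j=\exp(\tau_j+\eta_j/2)$.

The relations (\ref{dual}) determine the chain $X'$. Indeed $\tau'_N=-\eta_N$, and for $j<N$ the form of $e^{\tau_j'}$ equals the difference of the forms of $e^{-\eta_j}$ and $e^{-\eta_{j+1}}$ on the form domain of $e^{-\eta_j}$. Conjugation by $e^{\rmi s\tau_j'}$ rescales all the $e^{\tau_k'}$ with $k>j$ by the same factor, so $\tau_j'$ and $\eta_{j+1}$ satisfy a Weyl relation. The domain in question therefore contains the Gaussians for this pair, and is a form core for $e^{\tau_j'}$.

For a subset $J=\{n_1<\ldots<n_\ell\}$ of $\{1,\ldots,N\}$, with $n_0=0$ and $n_{\ell+1}=N+1$, define two contractions of $X$ by means of form sums:
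$$
X^J=\Big(\log\sum_{n_{a-1}<i\leq n_a}e^{\si_i},\ \tau_{n_a}\Big),\qquad
X_J=\Big(\si_{n_a},\ \log\sum_{n_a\leq i<n_{a+1}}e^{\tau_i}\Big).
$$
By (\ref{mut}) and (\ref{xcom}), $X^J$ is obtained from the subchain $(\si_{n_a},\tau_{n_a})$ by conjugating successively with $\Phi_\ga(x_i)$, for $i\notin J$, $i<n_\ell$, in decreasing order of $i$. Likewise $X_J$ is obtained with $\Phi_{w^2\ga/4}(\tau_i-\tau_{i-1})^*$, for $i\notin J$, $i>n_1$, in increasing order. So both are chains of type $(\ga,w)$ and length $\ell$.

Applying (\ref{mut}) at each of these steps also gives an expansion rule. Consider a Weyl exponential in a contracted chain, in which each of the sums occurs to the power $0$, $1$ or $2$, with the power $2$ allowed only when the dilogarithms involved are $\Phi_\hbar$. It is equal to the form sum of the Weyl exponentials found by multiplying out, with the factor $2$ in each cross term replaced by $2\cos(\hbar/2)$. Furthermore,
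\beq\label{contr}
(X^J)'=(X')_J ,
\eeq
since by associativity of form sums both sides satisfy (\ref{dual}) with the same operators $\tau_{n_a}$ and $\eta_{n_a}$.

Now write $X^J=(\hat\si_a,\hat\tau_a)$, and for any numbers $m_1,\ldots,m_{\ell+1}$ let
\beq\label{xi}
\xi=\sum_{a=1}^\ell\Big(m_a\hat\si_a+\frac{m_a+m_{a+1}}{w}\,\hat\tau_a\Big)
=\sum_{a=1}^\ell\Big(\frac{m_a+m_{a+1}}{w}\,\hat\si_a'+m_{a+1}\hat\tau_a'\Big).
\eeq
The second equality holds because, by (\ref{xcom}), $\xi$ commutes with $V(X^J)$. In view of (\ref{contr}) we can expand $e^\xi$ in two ways, in terms of $X$ or of $X'$.

Suppose first that $w=1$. Fix the indices $j_a,k_a$ in (\ref{H}) and let $J$ be the set that they form. Take $m_b=1$ if $n_b$ is one of the $j_a$ or $b=\ell+1$, and $m_b=0$ otherwise. The first expansion of $e^\xi$ gives the exponentials in $H_r(X)$ with these $j_a,k_a$. The second gives the exponentials in $\tilde H_r(X')$ with the same $j_a,k_a$, and the factor $\prod\varepsilon(j_a,k_a)$ is common to both. Hence $H_r(X)=\tilde H_r(X')$. If $w=4$, fix instead $J=\{i_1,\ldots,i_r\}$ in (\ref{Ht}) and take every $m_b=2$. The two expansions are then the parts of $\tilde H_r(X)$ and of $H_r(X')$ with these $i_a$, so $\tilde H_r(X)=H_r(X')$.

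We apply the duality twice to the chain (\ref{rep}). Its linear part gives $L(LX)=(\si_j+2\ka_j,\tau_j-\ka_j)=D_0^*XD_0$, where $D_0=\exp(-\rmi|\ka|^2/4\hbar)$. With $g_j=\theta_{j+1}-\theta_j$, the operators $V_1=V(X)$ and $V_2=V(LX)$ are
\beq\label{V}
\begin{array}{ll}
V_1=\Phi_{4\hbar}(x_{N-1})\cdots\Phi_{4\hbar}(x_1),\quad&x_j=-4g_j+\frac12(\ka_j+\ka_{j+1}),\\[2pt]
V_2=\Phi_{\hbar}(z_{N-1})\cdots\Phi_{\hbar}(z_1),&z_j=-2g_j+\frac14(3\ka_j-\ka_{j+1}).
\end{array}
\eeq
Then $X''=D^*XD$ with $D=D_0V_2V_1$, and we have proved the following.

\begin{Pro}\label{inv}
For $r=1,\ldots,N$ we have $V_1H_rV_1^*=\tilde H_r(LX)$ and $D^*H_rD=H_r$, as identities between self-adjoint operators.
\end{Pro}

Thus $D$ plays the part that the Dehn twist operator plays for the $q$-Toda chain \cite{kas,ss}. There the twist is diagonalised by means of known eigenfunctions. We proceed in the opposite direction, and use $D$ to diagonalise the Hamiltonians.

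\section{Wave operators and asymptotic completeness}

Let $\cC_+=\{\ka_1<\ldots<\ka_N\}$ and $\cC_-=-\cC_+$. Write $H_r^0$ for the $r$th elementary symmetric function of $e^{\ka_1},\ldots,e^{\ka_N}$, and put
$$
h_0=H_1^0/2,\quad R_r=(1+H_r)^{-1},\quad R_r^0=(1+H_r^0)^{-1},\quad T_a=e^{-\rmi a\cdot\ka/\hbar}.
$$
We write $U=V_2V_1$ as $\Phi(\xi_{2N-2})\cdots\Phi(\xi_1)$, suppressing the subscripts $\ga$. The extent to which a state feels the interaction will be measured by
$$
\nu(\ph)=\sum_{j=1}^{N-1}\|W(g_j)\ph\|,\qquad W(s)=\big(1+\max(s,0)^2\big)^{-1}.
$$
Since $W(s+t)\leq2(1+t^2)W(s)$, Fourier inversion shows that
\beq\label{mult}
\nu(\mu\ph)\leq C\|\mu\|_{C^{N+3}}\,\nu(\ph)
\eeq
for functions $\mu(\ka)$ supported in a fixed compact set. If $\ph\in C_c^\infty$ and $\ka_{j+1}>\ka_j$ on its support, then integration by parts with $\partial_{\ka_{j+1}}-\partial_{\ka_j}$ (non-stationary phase) gives
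\beq\label{nsp}
\|W(g_j)T_aD_0^ne^{-\rmi th_0/\hbar}\ph\|\leq C_\ph(1+|n|+|t|+a_{j+1}-a_j)^{-2}
\eeq
for $a_{j+1}\geq a_j$ and $n,t\geq0$. The same holds for $n,t\leq0$ if $\ka_{j+1}<\ka_j$ on the support, and for $n=t=0$ with no condition on the support.

Now let $\ph$ be any state supported in a fixed compact set of $\ka$. We use the cutoff $\chi(\theta)=\prod_j\frac12(1+\mathrm{erf}\,g_j)$. Each factor is entire, and on horizontal lines it tends to $0$ or $1$ at a Gaussian rate. For real $\alpha$ we have $e^{\alpha\cdot\ka}\chi\ph=\chi(\theta-\rmi\hbar\alpha)e^{\alpha\cdot\ka}\ph$. Together with (\ref{mult}) this gives
\beq\label{cut}
\|e^{\alpha\cdot\ka}(\chi-1)\ph\|\leq C\nu(\ph),\qquad\|e^{\alpha\cdot\ka-d\cdot g}\chi\ph\|\leq C\nu(\ph),
\eeq
whenever the $d_j$ are non-negative and not all zero.

Each $\xi_l$ has the form $\alpha\cdot\ka-d\cdot g$ with such a $d$. So does each exponent in (\ref{H}), apart from those with $i_a=j_a=k_a$ for all $a$, because the $\theta$ part of $\si_i+\tau_j+\tau_k$ is $-2(\theta_j-\theta_i)-2(\theta_k-\theta_i)$. The exceptional terms add up to $H_r^0$. Hence $\chi R_r^0\ph$ lies in the domain of each term of $H_r$, and $(1+H_r)\chi R_r^0\ph=\ph+O(\nu(\ph))$. Also, by (\ref{ineq}), $\|(\Phi(\xi_l)-1)\ph\|\leq2\|(1-\chi)\ph\|+C\|e^{c\xi_l}\chi\ph\|$. We conclude that
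\beq\label{short}
\|(R_r-R_r^0)\ph\|\leq C\nu(\ph),\qquad\|(\Phi(\xi_l)-1)\ph\|\leq C\nu(\ph).
\eeq

By (\ref{nsp}) and (\ref{short}), the norms $\|(U-1)D_0^n\ph\|$ are summable over $\pm n\geq0$ when $\ph\in C_c^\infty(\cC_\pm)$. So the strong limits
$$
\Omega_\pm=\lim_{n\to\pm\infty}D^{-n}D_0^n
$$
exist as isometries from $L^2(\cC_\pm)$ to $L^2(\R^N)$, and $D\Omega_\pm=\Omega_\pm D_0$. For such $\ph$ we have
\beq\label{cook}
\|(\Omega_\pm-1)\ph\|\leq C\sum_{\pm n\geq0}\nu(D_0^n\ph),
\eeq
where $C$ depends only on the support. Proposition \ref{inv} gives $R_rD^{-n}D_0^n\ph=D^{-n}R_rD_0^n\ph$, so (\ref{short}) implies that $R_r\Omega_\pm=\Omega_\pm R_r^0$. In particular
$$
e^{\rmi th/\hbar}e^{-\rmi th_0/\hbar}\ph-\Omega_\pm\ph=e^{\rmi th/\hbar}(1-\Omega_\pm)e^{-\rmi th_0/\hbar}\ph ,
$$
which tends to zero as $t\to\pm\infty$ by (\ref{nsp}) and (\ref{cook}).

It remains to prove that $\Omega_\pm$ are onto. We use the repulsive nature of the interaction, following the ideas of Kato \cite{kato} and Lavine \cite{lav}. The total momentum $\sum\ka_j$ commutes with every factor of $D$ and every term of $H_1$. It is therefore enough to consider a state $\psi$ in the form domain of $H_1$ on whose support $\sum\ka_j$ is bounded. Put $\psi_n=D^n\psi$. Both $H_1$ and $\tilde H_1(LX)$ contain the terms $e^{\ka_j}$, so by Proposition \ref{inv} the expectations of $e^{\ka_j}$ in $\psi_n$ and $V_1\psi_n$ are bounded in $n$. This controls the positive parts of the $\ka_j$, and the bound on their sum then controls the negative parts:
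\beq\label{tight}
\sup_{n\in\mathbb{Z}}\big(\|\ka_j\psi_n\|+\|\ka_jV_1\psi_n\|\big)<\infty .
\eeq

The operator $K_j=\ka_{j+1}+\ldots+\ka_N$ commutes with all factors of $D$ except $\Phi_{4\hbar}(x_j)$ and $\Phi_\hbar(z_j)$. By (\ref{tight}), all the intermediate states $\psi_{n,l}=\Phi(\xi_{l-1})\cdots\Phi(\xi_1)\psi_n$ consequently lie in its domain. Since $[x_j,K_j]=-4\rmi\hbar$ and $[z_j,K_j]=-2\rmi\hbar$, the two exceptional factors increase the expectation of $K_j$ by the expectations of $f_{4\hbar}(x_j)$ and $2f_\hbar(z_j)$ respectively. The expectation of $K_j$ stays bounded, so $\sum_{n\in\mathbb{Z}}\langle\psi_{n,l},f(\xi_l)\psi_{n,l}\rangle$ is finite for every $l$. By (\ref{ineq}) the sequences
$$
u_{n,l}=\big\|\,|\Phi(\xi_l)-1|^{1/2}\psi_{n,l}\big\|
$$
are square summable in $n$. Hence so are $\|\psi_{n,l}-\psi_n\|$ and, by (\ref{ineq}) again, $\|(1+e^{-x_j})^{-1}\psi_n\|$.

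Let $\Gamma=e^{-\delta|\ka|^2}$ with $\delta>0$. Moving an exponential of $g_j$ past $\Gamma$ only shifts $\ka$ by an imaginary constant, and the shifted Gaussian absorbs any exponential of $\ka$. So $(1+e^{4g_j})^{-1}\Gamma(1+e^{-x_j})$ is bounded, and
$$
v_{n,j}=\|(1+e^{4g_j})^{-1}\Gamma\psi_n\|
$$
is square summable too. Let $\Pi$ be the projection onto the sector where all $g_j>0$, and put $I=\Gamma^2\Pi\Gamma^2$. We have $\|(1-\Pi)\Gamma\psi_n\|\leq2\sum_jv_{n,j}$, and (\ref{tight}) shows that $\Gamma\psi_n\to\psi_n$ uniformly in $n$ as $\delta\to0$. Therefore
\beq\label{sector}
\lim_{|n|\to\infty}\|(1-\Pi)\psi_n\|=0,\qquad\lim_{\delta\to0}\limsup_{|n|\to\infty}\|(1-I)\psi_n\|=0 .
\eeq

We compare $\psi_n$ with free fermions, which avoids any difficulty at equal speeds. Let $\ph$ be totally antisymmetric and $\ph_n=D_0^n\ph$. Then, for all $c,\delta>0$,
\beq\label{free}
\sum_{n\in\mathbb{Z}}\|e^{-c|g_j|}\Gamma\ph_n\|^2\leq C\|\ph\|^2 .
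\eeq
To see this, note that only the variable $\zeta=(\ka_{j+1}-\ka_j)/2$ matters, and $\ph$ is odd in it. The amplitude at $g_j=g$ is a multiple of $\int_0^\infty\sin(\zeta g/\hbar)e^{-\rmi n\zeta^2/2\hbar-2\delta\zeta^2}\ph\,\rmd\zeta$. Parseval's identity and the Cauchy-Schwarz inequality give $\sum_n|\int F(s)e^{-\rmi ns}\rmd s|^2\leq C\int(1+s^2)|F|^2\rmd s$ for any $F$. We apply this with $s=\zeta^2/2\hbar$ and use $\sin^2(\zeta g/\hbar)\leq\zeta|g|/\hbar$. The sum of the squared amplitudes is then at most $C|g|\int|\ph|^2\rmd\zeta$, and (\ref{free}) follows.

For $\delta$ fixed, consider the increment
\beq\label{incr}
\begin{array}{l}
\langle\ph_{n+1},I\psi_{n+1}\rangle-\langle\ph_n,I\psi_n\rangle\\
\qquad=\langle I\ph_n,(U-1)\psi_n\rangle+\langle\Gamma\ph_n,\Gamma[D_0^*,\Pi]\Gamma\cdot\Gamma\psi_{n+1}\rangle .
\end{array}
\eeq
Since $(U-1)\psi_n=\sum_l(\Phi(\xi_l)-1)\psi_{n,l}$, the first term is at most $C\sum_l\|e^{c\xi_l/2}I\ph_n\|u_{n,l}$. If $g_j$ is the gap that occurs in $\xi_l$, then $e^{c\xi_l/2}\Gamma^2$ is a bounded operator times $e^{-c'g_j}$ with $c'>0$. Because of the factor $\Pi$, it follows that $\|e^{c\xi_l/2}I\ph_n\|\leq C\|e^{-c'|g_j|}\Gamma^2\ph_n\|$.

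For the second term, observe that $\Gamma$ and $\Gamma D_0^*$ are convolutions in $\theta$ with decaying Gaussians. The kernel of $\Gamma[D_0^*,\Pi]\Gamma$ at $(\theta,\theta')$ is an integral of products of these Gaussians over the sector. Replacing $\Pi$ by $1-\Pi$ only changes its sign, so we may integrate over whichever of the sector and its complement does not contain $\theta$. The kernel thus has Gaussian decay in both $|\theta-\theta'|$ and $\min_j|g_j(\theta)|$, and is bounded by $C\sum_je^{-4|g_j(\theta)|-|\theta-\theta'|-4|g_j(\theta')|}$. The second term is therefore at most $C\sum_j\|e^{-4|g_j|}\Gamma\ph_n\|v_{n+1,j}$.

By (\ref{free}) and the Cauchy-Schwarz inequality, the sum over $n$ of (\ref{incr}) converges uniformly for antisymmetric $\ph$ in the unit ball. Let $\mathcal{A}$ be the signed sum of all permutations of the coordinates. We have shown that $\mathcal{A}D_0^{-n}I\psi_n$ converges in norm as $n\to\pm\infty$, and by (\ref{sector}) so does $\mathcal{A}D_0^{-n}\psi_n$. Call the limits of the latter $\phi_\pm$. Since $\Pi\mathcal{A}\Pi=\Pi$,
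$$
\psi_n=\Pi\mathcal{A}\psi_n+o(1)=\Pi D_0^n\phi_\pm+o(1)=D_0^n1_{\cC_\pm}\phi_\pm+o(1),
$$
where the last step uses the strong convergence $D_0^{-n}\Pi D_0^n\to1_{\cC_\pm}$, another consequence of non-stationary phase. So $\psi=\Omega_\pm1_{\cC_\pm}\phi_\pm$, as required.

Finally, $D^{-n}D_0^n=U_0^*\cdots U_{n-1}^*$ with $U_n=D_0^{-n}UD_0^n$, and $(H_1^0,\ldots,H_N^0)$ maps $\cC_+$ diffeomorphically onto its image. We arrive at our first main result.

\begin{Thm}\label{spec}
For every $N$ and $0<\hbar<\pi$, the wave operators
$$
\Omega_\pm=\lim_{t\to\pm\infty}e^{\rmi th/\hbar}e^{-\rmi th_0/\hbar}:\ L^2(\cC_\pm)\to L^2(\R^N)
$$
exist as strong limits and are unitary, and $H_r=\Omega_\pm H_r^0\,\Omega_\pm^*$ for $r=1,\ldots,N$. Thus the quantum Hamiltonians (\ref{H}) commute strongly, and their joint spectrum is simple and purely absolutely continuous. Explicitly, $\Omega_+=U_0^*U_1^*U_2^*\cdots$, where $U_n$ is the product $V_2V_1$ from (\ref{V}) with $x_j$ and $z_j$ replaced by $x_j+2n(\ka_j-\ka_{j+1})$ and $z_j+n(\ka_j-\ka_{j+1})$.
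\end{Thm}

On the span of the Gaussians the $H_r$ act term by term, and distinct Weyl exponentials are linearly independent there. So the expressions (\ref{H}) commute algebraically for all $\hbar$ in an interval, and the term of first order in $\hbar$ is the statement that the integrals (\ref{hcl}) are in involution.

\section{Peakon scattering}

In this section points of $\cC_+$ are denoted by $k=(k_1,\ldots,k_N)$. For a permutation $\rho$, define the isometry $P_\rho$ from $L^2(\cC_+)$ to $L^2(\R^N)$ by $(P_\rho\ph)(k_{\rho(1)},\ldots,k_{\rho(N)})=\ph(k)$, extended by zero. If $\rho_0$ is the order reversing permutation, then the scattering operator is
$$
S=\Omega_+^*\Omega_-P_{\rho_0}.
$$
It commutes with all the $H_r^0$, so it is multiplication by a unimodular function $S(k)$.

We begin with $N=2$. Put $\bar\ka=(\ka_1+\ka_2)/2$ and $\zeta=(\ka_1-\ka_2)/2$, and let $x=\tau_2-\tau_1=2\rmi\hbar\,\partial_\zeta-\zeta+\bar\ka/2$. Then $H_1=e^{\bar\ka}Q$, where
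$$
Q=e^{-\zeta}\dotplus e^\zeta\dotplus2\cos(\hbar/2)e^{\zeta+x}\dotplus e^{\zeta+2x}.
$$
At fixed $\bar\ka$, the unitary transformation
\beq\label{four}
\psi(x)=(4\pi\hbar)^{-1/2}\int e^{\rmi\zeta x/2\hbar}\,e^{\rmi(\zeta^2-\bar\ka\zeta)/4\hbar}\,\ph(\zeta)\,\rmd\zeta
\eeq
diagonalises $x$. As in the proof of (\ref{mut}), the form of $Q$ becomes
$$
\int\Big(|\psi(x+\rmi\hbar)|^2+|1+e^{x+\rmi\hbar/2}|^2\,|\psi(x-\rmi\hbar)|^2\Big)\rmd x .
$$
Its domain consists of the functions analytic in $|y|<\hbar$ for which $(1+e^{x\max(-y,0)/\hbar})\psi(x+\rmi y)$ is bounded in $L^2(\rmd x)$, uniformly in $y$.

Let $u$ be an element of this domain multiplied by $e^{-\delta x^2}$; such functions make up a form core. For complex $\zeta$ put $e_\zeta(x)=\Phi_{2\hbar}(x+\rmi\hbar/2)e^{\rmi\zeta x/2\hbar}$, which is analytic for $|y|\leq2\hbar$. After a shift of contours, the form $Q(u,e_\zeta)$ is the inner product of $u$ with
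$$
e_\zeta(x+2\rmi\hbar)+(1+e^{x-\rmi\hbar/2})(1+e^{x-3\rmi\hbar/2})\,e_\zeta(x-2\rmi\hbar).
$$
By (\ref{feq}) this means that
\beq\label{Qe}
Q(u,e_\zeta)=2\cosh\zeta\,\langle u,e_\zeta\rangle+2\cosh(\zeta-3\rmi\hbar/2)\,\langle u,e_{\zeta-2\rmi\hbar}\rangle .
\eeq
Here $\langle u,e_\zeta\rangle$ is entire, and it is $O(e^{-|\mathrm{Re}\,\zeta|/2})$ in horizontal strips.

The eigenvalue problem is thereby reduced to a first order difference equation, which can be solved by a Barnes integral of the kind used in \cite{ruij,kls}. For $\la>0$ and $\beta=\frac14+\frac{\pi}{2\hbar}$, set
$$
v(\zeta)=e^{\beta\zeta}\,\frac{\Phi_{2\hbar}(\zeta-\la-\rmi\pi-\rmi\hbar)\,\Phi_{2\hbar}(\zeta+\la-\rmi\pi-\rmi\hbar)}{\Phi_{4\hbar}(2\zeta-\rmi\hbar)},\qquad
\psi_\la=\int_{\R+\rmi\hbar}v(\zeta)\,e_\zeta\,\rmd\zeta .
$$
The functional equation (\ref{feq}) gives
\beq\label{vdiff}
(\cosh\zeta-\cosh\la)\,v(\zeta)+\cosh(\zeta+\rmi\hbar/2)\,v(\zeta+2\rmi\hbar)=0 .
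\eeq
In the strip $-2\hbar<\mathrm{Im}\,\zeta<(\pi+3\hbar)/2$ the only singularities of $v$ are simple poles at $\pm\la$, and the asymptotics of $\Phi_\ga$ show that $v=O(e^{-\beta|\mathrm{Re}\,\zeta|})$. As $\beta>1/2$, the integral for $\psi_\la$ converges when $|y|\leq\hbar$. We integrate (\ref{Qe}) against $v$, subtract $2\cosh\la\,\langle u,\psi_\la\rangle$, and lower the contour by $2\rmi\hbar$ in the term containing $(\cosh\zeta-\cosh\la)v$. No poles are crossed, and (\ref{vdiff}) yields $Q(u,\psi_\la)=2\cosh\la\,\langle u,\psi_\la\rangle$.

Raising the contour in $\psi_\la$ to $\mathrm{Im}\,\zeta=2\hbar$ shows that $\psi_\la(x+\rmi y)=O(e^{x(y/2\hbar-3/4)})$ as $x\to+\infty$. Lowering it to $\mathrm{Im}\,\zeta=-\hbar$ shows that as $\mathrm{Re}\,x\to-\infty$, up to a non-zero constant factor and an exponentially small error,
$$
\psi_\la(x)\sim A(2\la)e^{\rmi\la x/2\hbar}+A(-2\la)e^{-\rmi\la x/2\hbar},
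$$
where
\beq\label{A}
A(s)=e^{(\frac18+\frac{\pi}{4\hbar})s}\,\frac{\Phi_{2\hbar}(s-\rmi\pi-\rmi\hbar)}{\Phi_{4\hbar}(s-\rmi\hbar)} .
\eeq
These estimates are locally uniform in $\la$. So for $\phi\in C_c^\infty(0,\infty)$ the wave packet $\int\phi(\la)\psi_\la\,\rmd\la$ lies in the form domain of $Q$. By the weak eigenvalue equation it lies in the operator domain, and $Q$ acts on it by multiplying $\phi$ by $2\cosh\la$.

Now let the packet evolve in time. The function $\psi_\la$ differs from its two plane waves, cut off to $x<0$, by an element of $L^2$ whose contribution vanishes as $|t|\to\infty$ by the Riemann-Lebesgue lemma. What remains is the free packet with $\zeta=\la$ as $t\to-\infty$, and the one with $\zeta=-\la$ as $t\to+\infty$. Allowing for the phase in (\ref{four}), the ratio of outgoing to incoming amplitudes is $e^{-\rmi\bar\ka\la/2\hbar}A(-2\la)/A(2\la)$, with $2\la=k_2-k_1$. Hence for $N=2$ the function $S$ is
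\beq\label{S2}
S_2(k_1,k_2)=e^{\rmi(k_1^2-k_2^2)/8\hbar}\,\frac{A(k_1-k_2)}{A(k_2-k_1)} .
\eeq

For general $N$ we follow Kulish's idea \cite{kul} of using the higher integrals to pull the collisions apart, and justify it by the estimates of section 4. Any $\mu\in C_c^\infty(\cC_+)$ can be written as $F(R_1^0,\ldots,R_N^0)$ with $F\in C_c^\infty(\R^N)$. Then $\Omega_+\mu\,\Omega_+^*=F(R)$ and $P_\rho\mu=F(R^0)P_\rho$. For $\phi$ supported in a fixed compact set, Duhamel's formula together with (\ref{mult}) and (\ref{short}) gives $\|(e^{\rmi t\cdot R}-e^{\rmi t\cdot R^0})\phi\|\leq C(1+|t|)^{N+4}\nu(\phi)$ for $t\in\R^N$. Integrating against the Fourier transform of $F$, we get
\beq\label{almost}
\|(\mu\,\Omega_+^*P_\rho-\Omega_+^*P_\rho\,\mu)\ph\|\leq C\nu(P_\rho\ph)
\eeq
for $\ph$ supported in a fixed compact subset of $\cC_+$.

Consider the isometries $Z_\rho(a)=T_a^*\Omega_+^*P_\rho T_a$ of $L^2(\cC_+)$, and note that $P_\rho T_a=T_{a\circ\rho}P_\rho$. Given $\ph\in C_c^\infty(\cC_+)$, choose real $\mu_0,\ldots,\mu_N\in C_c^\infty(\cC_+)$ such that $\mu_0=1$ on the support of $\ph$ and $\mu_j=k_j$ on the support of $\mu_0$. Put
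$$
Y(a)=\exp\Big(\frac{\rmi}{\hbar}\sum_{j=1}^Na_j\mu_j\Big)\,\Omega_+^*P_\rho T_a\ph .
$$
By (\ref{almost}), both $\|Y(a)-Z_\rho(a)\ph\|$ and $\|\nabla Y(a)\|$ are at most $C\nu(P_\rho T_a\ph)$. Define $b\in\R^N$ by $b_{\rho(j)}=j$. By (\ref{nsp}), $\nu(P_\rho T_{a+sb}\ph)=O(s^{-2})$ as $s\to+\infty$, locally uniformly in $a$. Hence $Z_\rho(a+sb)$ has a strong limit $Z_\rho$, independent of $a$, and
\beq\label{Z}
\|(Z_\rho(a)-Z_\rho)\ph\|\leq C\nu(P_\rho T_a\ph)+C\int_0^\infty\nu(P_\rho T_{a+sb}\ph)\,\rmd s ,
\eeq
where $C$ depends only on the support of $\ph$. The limit commutes with every $T_a$, so it is multiplication by a unimodular function. From (\ref{nsp}) and (\ref{cook}) we see that $Z_{\mathrm{id}}=1$ and $Z_{\rho_0}=S$.

Suppose that $\rho(j)<\rho(j+1)$, and let $\rho'$ be obtained from $\rho$ by exchanging these two values. Write $\Sigma=S_2(k_{\rho(j)},k_{\rho(j+1)})$, which is a smooth function on $\cC_+$. Choose $a$ so that $a_{\rho(i+1)}-a_{\rho(i)}$ is zero for $i=j$ and equals $\Lambda$ for all other $i$; then $a\circ\rho=a\circ\rho'$. As $\Lambda\to\infty$, the operator $T_{a\circ\rho}^*DT_{a\circ\rho}$ converges strongly to $D_0\Phi_\hbar(z_j)\Phi_{4\hbar}(x_j)$. By (\ref{V}) this is the two-body evolution at the sites $j,j+1$, combined with free evolution at the others. The case $N=2$ therefore implies that
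$$
\lim_{n\to\infty}\ \lim_{\Lambda\to\infty}\big\|D^{2n}P_{\rho'}T_aD_0^{-n}\ph-P_\rho T_aD_0^n\Sigma\ph\big\|=0 .
$$
The unitary operator $T_a^*D_0^{-n}\Omega_+^*$ maps the vector inside this norm to
$$
D_0^nZ_{\rho'}(a)D_0^{-n}\ph-D_0^{-n}Z_\rho(a)D_0^n\Sigma\ph .
$$
We apply (\ref{Z}) to both terms. By (\ref{nsp}), the gaps $g_i$ with $i\neq j$ contribute nothing in the limit $\Lambda\to\infty$. The gap $g_j$ contributes $O(1/n)$, because $\ka_{j+1}<\ka_j$ on the support of $P_{\rho'}\ph$ and $\ka_{j+1}>\ka_j$ on that of $P_\rho\ph$. It follows that $Z_{\rho'}=\Sigma Z_\rho$. In passing from the identity to $\rho_0$ by such steps, each pair is exchanged exactly once, and this proves our second main result.

\begin{Thm}\label{smat}
For every $N$ and $0<\hbar<\pi$, the scattering of quantum Novikov peakons preserves the speeds $e^{k_1}<\ldots<e^{k_N}$ and reverses their order in space. The scattering operator is multiplication by
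$$
S(k)=\prod_{i<j}e^{\rmi(k_i^2-k_j^2)/8\hbar}\,\frac{A(k_i-k_j)}{A(k_j-k_i)},
$$
with $A$ given by (\ref{A}).
\end{Thm}

As a check on (\ref{S2}), one can take the formal limit $\hbar\to0$, in which $f_\ga(x)$ becomes $\log(1+e^x)$. With $c_j=e^{k_j}$, the derivative of $\hbar\arg(A(-s)/A(s))$ at $s=k_2-k_1$ tends to $\frac12\log\big((c_2-c_1)^2/(c_1+c_2)\big)-\frac14(k_1+k_2)$. The displacement in $\theta$ of the peakon with speed $c_j$ is $-\hbar\,\partial_{k_j}\arg S_2$. Converting to $q=\si/2$ by (\ref{rep}), we find that the fast and slow peakons are shifted by
$$
\log\frac{c_2(c_1+c_2)}{(c_2-c_1)^2}\qquad\mbox{and}\qquad\log\frac{(c_2-c_1)^2}{c_1(c_1+c_2)}
$$
respectively. The difference of these shifts agrees with the formula for $q_2-q_1$ in \cite{hw}.

\section{The Degasperis-Procesi equation}

The auxiliary chains of type $(\hbar,4)$ also describe peakons, namely those of the Degasperis-Procesi equation $m_t+um_x+3u_xm=0$. These have the Hamiltonian $\frac12\sum p_j$ and the bracket \cite{dhh}
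$$
\begin{array}{l}
\{q_j,q_k\}=\sgn(q_j-q_k)(1-E_{jk}),\qquad\{q_j,p_k\}=2E_{jk}\,p_k,\\
\{p_j,p_k\}=4\,\sgn(q_j-q_k)E_{jk}\,p_jp_k .
\end{array}
$$
Put $e^{\si_j}=e^{q_j}-e^{q_{j-1}}$ and $e^{\tau_j}=p_je^{-2q_j}$, with $q_0=-\infty$. The calculation that led to (\ref{const}) now gives $\{\si_j,\si_k\}=\sgn(j-k)$, $\{\si_j,\tau_k\}=2\epsilon_{jk}$ and $\{\tau_j,\tau_k\}=4\,\sgn(j-k)$, whose quantisation is a chain of type $(\hbar,4)$. At $\hbar=0$ the expressions (\ref{Ht}) become
$$
\tilde H_r=\sum_{i_1<\ldots<i_r}p_{i_1}\cdots p_{i_r}\prod_{a=1}^{r-1}(1-E_{i_ai_{a+1}})^2 ,
$$
which are the integrals found by Lundmark and Szmigielski \cite{ls}.

We may realise this chain irreducibly as $LX$, with $X$ given by (\ref{rep}). Proposition \ref{inv} then relates the two families of Hamiltonians. Moreover, $(V_1-1)e^{-\rmi th_0/\hbar}\to0$ strongly on $L^2(\cC_\pm)$ as $t\to\pm\infty$, by (\ref{nsp}) and (\ref{short}). This gives a quantum counterpart of Chang's correspondence \cite{chang}.

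\begin{Thm}\label{dpthm}
For every $N$ and $0<\hbar<\pi$, the quantum Degasperis-Procesi Hamiltonians (\ref{Ht}) satisfy $\tilde H_r=V_1H_rV_1^*$. They commute strongly and have simple, purely absolutely continuous joint spectrum. The wave operators of $\tilde H_1/2$ are the unitary operators $V_1\Omega_\pm$, and the scattering operator is the one in Theorem \ref{smat}.
\end{Thm}

Positivity has been used throughout, both of the amplitudes $p_j$ and of the coefficient $2\cos(\hbar/2)$. The quantisation of mixed peakon-antipeakon states, and the range $\hbar\geq\pi$, are not covered by these arguments.

\end{document}
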